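\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cN{{\mathcal N}}
\newcommand\SL{\mathrm{SL}(2,\C)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title[Non-integrability of the spring-pendulum: an elementary proof]{An elementary proof of the non-integrability of the generalised spring-pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maciejewski, Przybylska and Weil used differential Galois theory to show that a spring-pendulum with stiffness $k$ and cubic coefficient $a$ is not meromorphically integrable if $k\neq -a$. We give a short proof which needs no Galois theory, no special functions and no division into cases. A mass thrown vertically upwards from the point of suspension falls back to it. The two collisions give two unipotent monodromy matrices, and a Sturm comparison shows that their fixed lines differ. This excludes every third meromorphic first integral, whether or not it commutes with the angular momentum. The same trajectory also serves in the case $k=-a\neq0$, treated earlier by Mart\'{\i}nez and Sim\'o.
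\end{abstract}

\section{Introduction}

The generalised spring-pendulum is a heavy particle attached to a fixed point by a massless spring with a cubic elastic potential. We take the mass, the gravitational acceleration and the natural length of the spring as units. The Hamiltonian is then
\begin{equation}
\label{eq:H}
\fl
H=\frac12(p_x^2+p_y^2+p_z^2)+z+V(r),\qquad
V(r)=\frac k2(r-1)^2-\frac a3(r-1)^3,
\end{equation}
where $r^2=x^2+y^2+z^2$. As usual for algebraic potentials \cite{Combot}, $r$ is adjoined to the variables, so that `meromorphic' refers to the connected complex manifold
\[
M=\{(x,y,z,r,p_x,p_y,p_z)\in\C^7\mid r^2=x^2+y^2+z^2,\ r\neq0\}.
\]
The energy $H$ and the angular momentum $L=xp_y-yp_x$ are independent first integrals. The question is whether there is a third.

For the linear spring, $a=0$, obstructions were found by Churchill, Delgado and Rod \cite{CDR} with Ziglin's method \cite{Ziglin}, and were sharpened by Morales-Ruiz and Ramis \cite{MR}. The whole family was studied by Maciejewski, Przybylska and Weil \cite{MPW}, whose main theorem reads as follows.

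\begin{theorem}
\label{thm:MPW}
Let $k\geq0$ and $a\in\R$. If system \eref{eq:H} is Liouville integrable with meromorphic first integrals, then $k=-a$.
\end{theorem}

Their proof, the only one we know of, rests on the Morales--Ramis theorem and on the classification of algebraic subgroups of $\SL$. At suitably chosen energies they obtain a Riemann equation when $a=0$ and, by way of the Weierstrass function, a Fuchsian equation with five singular points when $a\neq0$. In each case they find a logarithm in a local solution, and then exclude exponential solutions using the exponents at all singular points. The case $k=-a$, left open there, was settled by Mart\'{\i}nez and Sim\'o \cite{MS} with third order variational equations.

Our purpose is to prove directly a somewhat stronger statement.

\begin{theorem}
\label{thm:main}
Let $k,a\in\R$ and $k\neq-a$. Then every meromorphic first integral $F$ of system \eref{eq:H} satisfies $\rmd F\wedge\rmd H\wedge\rmd L\equiv0$.
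\end{theorem}

Theorem~\ref{thm:MPW} follows at once: at a generic point the differentials of any three first integrals lie in the span of $\rmd H$ and $\rmd L$, so they are dependent.

The simplification comes from the choice of trajectory. We use only a short real arc above the point of suspension, joining two collisions. On this arc the pendulum is inverted, so a transversal variation cannot vanish twice (Lemma~\ref{lem:sturm}). This observation replaces the global study of the variational equation. The hypothesis enters only through
\[
V'(0)=-(k+a)\neq0.
\]
The other ingredients are known. The logarithm at $r=0$ is already exploited in \cite{MPW}. Passing from a first integral to a rational invariant of the monodromy group is Ziglin's idea \cite{Ziglin}, and invariants of two unipotent generators were used by Tsygvintsev \cite{Ts} in the three-body problem. Subtracting functions of the known integrals order by order goes back to Poincar\'e \cite[ch.~V]{Po}.

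Section~2 contains two general facts, and Section~3 describes the trajectory. Theorem~\ref{thm:main} is proved in Section~4. Section~5, which is not needed for that proof, deals with the case $a=-k$.

\section{Theory}

We first recall the Frobenius method for the exponents $0$ and $1$ \cite[\S\S10.3--10.32]{WW}. If $Q(t)$ has at most a simple pole at $t_0$, with residue $c$, then the equation $\ddot\xi=Q\xi$ has a local basis of solutions
\begin{equation}
\label{eq:frob}
\xi_0(t)=(t-t_0)+\cdots,\qquad \eta(t)=c\,\xi_0(t)\log(t-t_0)+1+\cdots,
\end{equation}
where the dots denote higher terms of convergent power series. A turn around $t_0$ fixes $\xi_0$ and adds $2\pi\rmi c\,\xi_0$ to $\eta$. Hence, if $c\neq0$, the local monodromy is $I+N$, where $N$ is nilpotent with kernel $\C\xi_0$.

The second fact is our non-integrability criterion. Here $X$ ranges over complex $2\times2$ matrices, and all germs are taken at $X=0$.

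\begin{lemma}
\label{lem:inv}
Let $N_+$ and $N_-$ be non-zero nilpotent $2\times2$ matrices with different kernels, and let
\[
P_\pm(X)=(I+N_\pm)X+O(|X|^2)
\]
be germs of holomorphic maps which preserve $\det X$. If a meromorphic germ $f$ satisfies $f\circ P_\pm=f$, then $\rmd f\wedge\rmd\det X\equiv0$.
\end{lemma}

\begin{proof}
Write $f=A/B$ with $A$ and $B$ holomorphic, and let $B_m$ be the lowest non-zero homogeneous term of $B$, of degree $m$. Where $B_m(X)\neq0$, the function $s^mf(sX)$ is holomorphic in $(s,X)$ near $s=0$. Thus
\[
f(sX)=\sum_{n\geq-m}s^nf_n(X),
\]
with $f_n$ rational and homogeneous of degree $n$. It suffices to show that every $f_n$ is a rational function of $\det X$.

Suppose this is true of all $f_j$ with $j<n$. Then $g=f-\sum_{j<n}f_j$ is invariant under $P_\pm$. Dividing $g(P_\pm(sX))=g(sX)$ by $s^n$ and letting $s\to0$, for generic $X$, gives the case $\lambda=1$ of
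\begin{equation}
\label{eq:shear}
f_n((I+\lambda N_\pm)X)=f_n(X),\qquad\lambda\in\C.
\end{equation}
By iteration it holds for all positive integers $\lambda$. Both sides are rational in $\lambda$, so it holds for all $\lambda$.

In a basis taken from the two kernels, the matrices $I+\lambda N_\pm$ are the upper and lower unitriangular matrices, and these generate $\SL$. Every invertible $X$ equals $S\,\mathrm{diag}(1,\det X)$ for some $S\in\SL$. Therefore $f_n(X)=f_n(\mathrm{diag}(1,\det X))$, which completes the induction.
\end{proof}

\section{Particular solution and variational equations}

In this section $k$ and $a$ are arbitrary real numbers. Put
\[
q=(x,y),\qquad
X=\left[\begin{array}{cc}x&y\\p_x&p_y\end{array}\right],
\]
so that $L=\det X$. The equations of motion are
\begin{equation}
\label{eq:newton}
\ddot q=-\frac{V'(r)}{r}\,q,\qquad \ddot z=-\frac{V'(r)}{r}\,z-1.
\end{equation}
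Choose $\sigma=\pm1$ so that $\sigma V'(0)\geq0$. On the invariant manifold $\cN=\{X=0,\ r=\sigma z\}\subset M$ they reduce to
\begin{equation}
\label{eq:axis}
\ddot z=-W'(z),\qquad W(z)=z+V(\sigma z).
\end{equation}
Since $W'(0)\geq1$, we can take $h>0$ such that $W'>0$ on $[0,h]$. From now on $z(t)$ denotes the solution of \eref{eq:axis} with $z(0)=h$ and $\dot z(0)=0$; its energy is $E=W(h)$. It is even in $t$, and while it stays in $[0,h]$ its acceleration is bounded above by a negative constant. So there is $T>0$ with
\[
z(t)>0\quad\mbox{for }-T<t<T,\qquad z(\pm T)=0,\qquad \dot z(\pm T)\neq0.
\]
As $W$ is a polynomial, $z(t)$ is holomorphic in a thin open rectangle $D\supset[-T,T]$ which contains no other zero of $z$. For $t\in D\setminus\{\pm T\}$ it defines a phase curve $\Gamma\subset M$.

By \eref{eq:newton}, the variations of $x$ and of $y$ along $\Gamma$ satisfy the same equation
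\begin{equation}
\label{eq:nve}
\ddot\xi=Q(t)\xi,\qquad Q(t)=-\frac{V'(\sigma z(t))}{\sigma z(t)}.
\end{equation}
The coefficient $Q$ has at most simple poles at $\pm T$. Let $\xi_\pm$ be the solution $\xi_0$ of \eref{eq:frob} at $t_0=\pm T$, continued along $(-T,T)$. Let $\gamma_\pm$ be the loop which goes from $0$ along the real axis towards $\pm T$, circles this point once anticlockwise, and returns. We identify a solution of \eref{eq:nve} with the column $(\xi(0),\dot\xi(0))^{\mathrm T}$, and write $U_\pm$ for the monodromy matrix along $\gamma_\pm$.

These matrices are the linear parts of two Poincar\'e maps. At the point $o\in\Gamma$ with $t=0$ we have $\partial H/\partial z=-\dot p_z=W'(h)\neq0$. Hence, near $o$, the section $\Sigma=\{p_z=0\}$ is transversal to the flow and has coordinates $(H,X)$. Since $z(t)$ is single-valued, the flow along $\gamma_\pm$ takes $o$ to itself. A solution which starts at a nearby point $(E,X)\in\Sigma$ therefore comes back close to $o$, and meets $\Sigma$ at a point $(E,P_\pm(X))$ after a further complex time $O(|X|)$. The germs $P_\pm$ are holomorphic and preserve all first integrals, in particular $\det X$. As $\dot X=O(|X|)$, the extra time does not affect their linear parts:
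\begin{equation}
\label{eq:P}
P_\pm(X)=U_\pm X+O(|X|^2).
\end{equation}

\section{Non-integrability in the case $a\neq-k$}

The next two lemmas hold for all real $k$ and $a$. The first is the key step.

\begin{lemma}
\label{lem:sturm}
The solutions $\xi_+$ and $\xi_-$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise $\xi=\mathrm{Re}\,\xi_-$ is a real solution, smooth on $[-T,T]$, with $\xi(\pm T)=0$ and $\dot\xi(-T)=1$. Let $t_1$ be its first zero in $(-T,T]$. Then $\xi>0$ on $(-T,t_1)$ and $\dot\xi(t_1)\leq0$. By \eref{eq:newton} we have $\ddot z=Qz-1$, so the derivative of $z\dot\xi-\dot z\xi$ equals $\xi$. Thus
\[
0<\int_{-T}^{t_1}\xi\,\rmd t=z(t_1)\dot\xi(t_1)\leq0,
\]
a contradiction.
\end{proof}

The second lemma allows us to work on one energy level.

\begin{lemma}
\label{lem:level}
Let $F$ be a meromorphic first integral with $\rmd F\wedge\rmd H\wedge\rmd L\not\equiv0$. After a small change of $h$, the restriction of $F$ to $\Sigma\cap\{H=E\}$ is a meromorphic germ $f(X)$ with $\rmd f\wedge\rmd\det X\not\equiv0$.
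\end{lemma}

\begin{proof}
As $M$ is connected, $F$, $H$ and $L$ are functionally independent near $o$. They are constant along the flow, which is transversal to $\Sigma$, so their restrictions to $\Sigma$ are defined and independent. Write $F=A/B$ on a polydisc in $\Sigma$ centred at $o$. Then the form
\[
(B\,\rmd_XA-A\,\rmd_XB)\wedge\rmd\det X
\]
is holomorphic in $(H,X)$ and not identically zero. The values of $H$ at which it vanishes for all $X$ therefore form a discrete set, and this set contains those at which $B$ vanishes for all $X$. Since $W'(h)\neq0$, a small real change of $h$ moves $E=W(h)$ off this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F$ is independent of $H$ and $L$, and take $h$ and $f$ from Lemma~\ref{lem:level}. Since $V'(0)=-(k+a)\neq0$, the residues of $Q$ at $\pm T$ are non-zero. By \eref{eq:frob}, $U_\pm=I+N_\pm$, where $N_\pm$ is nilpotent with kernel $\C\xi_\pm$. These kernels differ by Lemma~\ref{lem:sturm}. The maps \eref{eq:P} preserve $f$ and $\det X$, so Lemma~\ref{lem:inv} gives $\rmd f\wedge\rmd\det X\equiv0$, contrary to the choice of $f$.
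\end{proof}

This also proves Theorem~\ref{thm:MPW}.

\begin{remark}
The Morales--Ramis theorem \cite{MR} states that meromorphic Liouville integrability near $\Gamma$ forces the identity component of the differential Galois group of the normal variational equations to be Abelian. If it is taken for granted, as in \cite{MPW}, then Theorem~\ref{thm:MPW} follows from \eref{eq:frob} and Lemma~\ref{lem:sturm} alone. Indeed, the matrices $U_\pm$ are unipotent, so they lie in the identity component, and they do not commute because their fixed lines differ.
\end{remark}

\begin{remark}
The proof uses only that $V$ is real analytic near $r=0$ with $V'(0)\neq0$, and that $F$ is meromorphic in a connected neighbourhood of $\Gamma$.
\end{remark}

\begin{remark}
The computations of \cite{MPW} are made for the planar problem in polar coordinates. Our proof covers that setting too. There $X=(x,p_x)^{\mathrm T}$ is a single column and $L$ is omitted. Since $\SL$ is transitive on non-zero columns, the induction in Lemma~\ref{lem:inv} shows that every $f_n$ is constant, and we obtain $\rmd F\wedge\rmd H\equiv0$. Polar coordinates are regular near $\Gamma$, along which $r\neq0$ and $\theta$ is constant, so $F$ may be any first integral meromorphic in $(r,\theta,p_r,p_\theta)$.
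\end{remark}

\section{Non-integrability in the case $a=-k$}

In this case $Q$ has no poles in $D$, and $U_\pm=I$. The non-integrability, and the fact that it is detected at the third order, are due to Mart\'{\i}nez and Sim\'o \cite{MS}. We show that on our arc the calculation reduces to one residue.

\begin{theorem}
\label{thm:exc}
The conclusion of Theorem~\ref{thm:main} holds also for real $k=-a\neq0$.
\end{theorem}

\begin{proof}
Now $-V'(r)/r=k(1-r)$. Take $\sigma=1$, so that $Q=k(1-z)$. Let $(q,Z)$ be the horizontal and vertical coordinates of the solution starting at $(E,sX)\in\Sigma$. By the symmetry $q\mapsto-q$, along $\gamma_\pm$ we have
\[
q=sq_1+s^3q_3+O(s^5),\qquad Z=z+s^2z_2+O(s^4),
\]
with $q_3(0)=\dot q_3(0)=0$. Let $w$ be the sum of the squares of the components of $q_1$. Then $r=z+s^2(z_2+w/(2z))+O(s^4)$, and \eref{eq:newton} gives
\[
\fl
\ddot q_1=Qq_1,\qquad
\ddot z_2=k(1-2z)z_2-\frac k2w,\qquad
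\ddot q_3=Qq_3+R,\quad R=-k\Big(z_2+\frac{w}{2z}\Big)q_1.
\]
Thus $q_1$ and $z_2$ are holomorphic in $D$, and $R$ has at most simple poles at $\pm T$.

By variation of constants, $q_3(t)=\int_0^tK(t,u)R(u)\,\rmd u$, where $K(\cdot,u)$ is the solution of \eref{eq:nve} with value $0$ and derivative $1$ at $u$. The kernel $K$ is holomorphic in $D\times D$, and $K(\cdot,\pm T)=\xi_\pm$. Continuation along $\gamma_\pm$ therefore adds to $q_3$ the term
\[
\fl
2\pi\rmi\,\xi_\pm(t)\,\mathrm{res}_{\pm T}R=b_\pm(X)\,q_1(\pm T)\,\xi_\pm(t),\qquad
b_\pm(X)=-\frac{\pi\rmi k\,w(\pm T)}{\dot z(\pm T)}.
\]
The quadratic form $b_\pm$ is non-zero, because $k\neq0$ and $q_1(\pm T)$ can be any vector. As $z_2$ is single-valued, the extra time needed to reach $\Sigma$ is $O(s^4)$. Hence
\begin{equation}
\label{eq:P3}
P_\pm(sX)=sX+s^3b_\pm(X)N_\pm X+O(s^5),
\end{equation}
where $N_\pm$ is the matrix of the map $\xi\mapsto\xi(\pm T)\xi_\pm$. This matrix is nilpotent with kernel $\C\xi_\pm$, and the two kernels differ by Lemma~\ref{lem:sturm}.

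In the proof of Lemma~\ref{lem:inv}, the form of $P_\pm$ was used only to obtain \eref{eq:shear}. We obtain it now from \eref{eq:P3}. For generic $X$, the function $G(s,X)=s^{-n}g(sX)$ is holomorphic near $s=0$, and $G(0,X)=f_n(X)$. The invariance of $g$ reads
\[
G(s,X+s^2b_\pm(X)N_\pm X+O(s^4))-G(s,X)=0.
\]
Dividing by $s^2b_\pm(X)$ and letting $s\to0$, we see that $f_n$ has zero derivative along the vector field $N_\pm X$. The flow of this field is $X\mapsto(I+\lambda N_\pm)X$, so \eref{eq:shear} holds. The conclusion of Lemma~\ref{lem:inv} is therefore valid for the maps \eref{eq:P3}, and by Lemma~\ref{lem:level} no first integral is independent of $H$ and $L$.
\end{proof}

For $k=a=0$ the functions $H$, $p_x$ and $p_y$ are independent commuting first integrals. By Theorems~\ref{thm:main} and~\ref{thm:exc}, this is the only meromorphically integrable member of the family \eref{eq:H} with real parameters.

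\end{document}
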